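# Sufficiency of the second order integrability conditions for difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov and Xenitidis derived three necessary conditions for a quadrilateral equation to admit a second order formal recursion operator, and conjectured that they imply integrability. We prove this for all analytic equations with a regular constant solution: the three conditions, imposed in each lattice direction, are equivalent to the existence of infinite hierarchies of symmetries. In the same class, a formal recursion operator of any order in one direction yields second order operators in both directions, so that conditions of higher order are never needed. We also determine when order one is enough, and show that the conjecture fails if the hypothesis on the constant solution is dropped.

## 1 Introduction

Our aim is to turn the second order integrability conditions for an equation
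$$Q(u_{00},u_{10},u_{01},u_{11})=0 \tag{1}$$
into a criterion which is both necessary and sufficient. We call an equation integrable if it has symmetries of arbitrarily high order in both lattice directions.

Mikhailov, Wang and Xenitidis [1] obtained necessary conditions from the existence of a first order formal recursion operator; see also [2]. Mikhailov and Xenitidis [3] observed that these conditions fail for Adler's discrete Tzitzeica equation [4] and for
$$(u_{00}+u_{11})u_{10}u_{01}+1=0. \tag{2}$$
They derived three conditions associated with an operator of order two, and conjectured that an equation satisfying them is integrable. Xenitidis [5] extended the conditions to an arbitrary order $N$, and Brady and Xenitidis [6] to systems.

These tests leave two questions open. The first is whether finitely many conditions can guarantee integrability. The second is which $N$ should be tested. For evolutionary lattices Adler [7] showed that the order of the lattice can always be used. For quadrilateral equations, however, Garifullin and Yamilov [8] found hierarchies whose orders are the multiples of any prescribed $N$.

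Our main result, Theorem 1, answers both questions for equations with a regular constant solution: three conditions in each direction suffice, and $N=2$ can always be used. Regularity consists of a few inequalities on the first derivatives of $Q$ at one point. The nonlinearity is arbitrary.

The proof uses amplitudes of wave interactions on resonance varieties, an idea due to Zakharov and Schulman [9]. The construction of symmetries by division of symbols follows the symbolic method [10, 11]. Proving that amplitudes vanish by controlling their poles and growth is familiar from two-dimensional field theory [12, 13]. The new point is that each integrability condition forces one further zero of every amplitude along a family of lines, on which the poles can be counted.

Section 2 contains the definitions and the theorems. Section 3 relates amplitudes to integrability conditions and to symmetries, and Section 4 completes the proofs. Examples are given in Section 5, and the scope of the results is discussed in Section 6.

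## 2 Formal recursion operators and integrability conditions

### 2.1 Notation and definitions

Let $Q$ be analytic near a constant solution, which we translate to $u=0$. Let $Q_{ij}$ be the value of $\partial Q/\partial u_{ij}$ there.

**Definition.** The constant solution is *regular* if $Q_{00}Q_{11}\ne Q_{10}Q_{01}$ and the sum of the $Q_{ij}$ over each vertex, over each edge and over the whole quadrilateral is nonzero. It is *symmetric* if $Q_{00}=Q_{11}$ and $Q_{10}=Q_{01}$.

We assume regularity until Section 5. Write the equation as $u_{11}=M(u_{00},u_{10},u_{01})$, and let $\mathcal S,\mathcal T$ be the shifts in $n,m$. The linearization at zero is $D(\mathcal S,\mathcal T)u=0$, where
$$D(x,y)=xy-qy-\kappa x+\kappa p=(x-q)(y-w(x)),\qquad w(x)=\kappa\,\frac{x-p}{x-q}.$$
Regularity means that $\kappa,p,q\notin\{0,1\}$, $p\ne q$, $\kappa p\neq q$ and $w(1)\ne1$. The root $\zeta$ of $w(\zeta)=1$ is then finite and differs from $0,1,p,q$. We have
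$$w(x)\,w(pq/x)=\kappa^2p/q, \tag{3}$$
so $\zeta^2=pq$ if and only if $\kappa^2p=q$.

Interchanging the lattice directions preserves regularity. It interchanges $x$ with $w(x)$, $pq$ with $\kappa^2p/q$, and $\zeta$ with $w(1)$. The solution is symmetric if and only if $pq=\kappa^2p/q=1$, because the alternative $pq=1$, $\kappa=-q$ gives $w(1)=1$.

Let $\mathcal A$ be the ring of analytic germs at zero depending on finitely many dynamical variables $u_{n0},u_{0m}$. The shifts act on it by virtue of the equation. Let $\mathcal A_{\mathbf s}$ and $\mathcal A_{\mathbf t}$ be the subrings of germs depending only on the $u_{n0}$ and only on the $u_{0m}$, respectively. The field of fractions $\mathcal F_{\mathbf s}$ of $\mathcal A_{\mathbf s}$ contains the rational functions used in [3].

With $M_{ij}=\partial M/\partial u_{ij}$, the linearized operator is
$$\mathcal L=\mathcal{ST}-M_{01}\mathcal T-M_{10}\mathcal S-M_{00}=(\mathcal S-M_{01})(\mathcal T-\Phi),\qquad \Phi=(\mathcal S-M_{01})^{-1}(M_{10}\mathcal S+M_{00}).$$
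Here $\Phi$ is expanded in powers of $\mathcal S^{-1}$. A *symmetry* in the $n$ direction is a germ $K\in\mathcal A_{\mathbf s}$ with $\mathcal LK=0$. Its order is the order of $K_*=\sum_j(\partial K/\partial u_{j0})\mathcal S^j$.

### 2.2 Integrability conditions

A series $\mathfrak R=r_N\mathcal S^N+r_{N-1}\mathcal S^{N-1}+\cdots$, with $r_j\in\mathcal F_{\mathbf s}$, $r_N\neq0$ and $N\ge1$, is a *formal recursion operator* if $\mathcal T(\mathfrak R)=\Phi\mathfrak R\Phi^{-1}$ [1]. We say that *the first $J$ conditions of order $N$* hold if some such series satisfies
$$\mathcal T(\mathfrak R)-\Phi\mathfrak R\Phi^{-1}=O(\mathcal S^{N-J}). \tag{4}$$
The definitions in the $m$ direction are analogous.

Put $\Phi=\sum\alpha_j\mathcal S^{-j}$ and $\Phi^{-1}=\sum\beta_j\mathcal S^{-j}$. For $N=2$, $J=3$, relation (4) gives the conditions of [3]:
$$\begin{aligned}
\mathcal T(r_2)&=\alpha_0r_2\,\mathcal S^2(\beta_0),\\
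\mathcal T(r_1)&=\big(\alpha_0r_1+\alpha_1\mathcal S^{-1}(r_2)\big)\mathcal S(\beta_0)+\alpha_0r_2\,\mathcal S^2(\beta_1),\\
(\mathcal T-1)r_0&=(1-\mathcal S^{-1})\big[(\alpha_0r_1+\alpha_1\mathcal S^{-1}(r_2))\,\mathcal S(\beta_1)\big]+(1-\mathcal S^{-2})\big[\alpha_0r_2\,\mathcal S^2(\beta_2)\big].
\end{aligned} \tag{5}$$

**Theorem 1.** *For an analytic equation (1) with a regular constant solution, the following are equivalent.*

1. *The three second order conditions (5) hold in each direction.*
2. *In each direction, the first five conditions of some order hold.*
3. *In at least one direction there is a formal recursion operator of some order.*
4. *In both directions there is a second order formal recursion operator.*
5. *In both directions there are symmetries of arbitrarily high order.*

**Theorem 2.** *Suppose that these statements hold.*

1. *If the constant solution is not symmetric, the equation is linearizable by a local point transformation.*
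2. *If a point transformation removes the quadratic terms of $M$, there are first order formal recursion operators in both directions. Otherwise every formal recursion operator has even order.*

We begin with two lemmas.

**Lemma 1.** *Let $h$ be an element of $\mathcal F_{\mathbf s}$, or a formal power series in finitely many $u_{n0}$. Suppose that $\mathcal T(h)=\alpha h+\beta$ with $\alpha,\beta\in\mathcal A$. Then $h\in\mathcal A_{\mathbf s}$. If $\beta=0$ and $h(0)=0$, then $h=0$.*

**Proof.** After a shift, $h$ depends on $\mathbf u=(u_{00},\dots,u_{L-1,0})$. Put $\mathbf u'=\mathcal T^L\mathbf u$. Iteration gives $h(\mathbf u')=\alpha'h(\mathbf u)+\beta'$ with $\alpha',\beta'\in\mathcal A$, and $\beta'=0$ if $\beta=0$.

The $2L$ components of $\mathbf u,\mathbf u'$ have independent differentials at zero. Indeed, a linear relation, evaluated on the waves $\xi^nw(\xi)^m$, gives $P_1(\xi)w(\xi)^L+P_2(\xi)=0$ with $\deg P_i<L$. The pole at $q$ forces $P_1=P_2=0$.

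Complete $\mathbf u,\mathbf u'$ to a coordinate system and freeze all coordinates except $\mathbf u'$. In the formal case freeze them at zero. In the meromorphic case freeze them at a nearby point where $h(\mathbf u)$ is holomorphic. This shows that $h$ is analytic. Freezing at zero then gives the last assertion. $\square$

Each condition in (4) has the form of Lemma 1, with $\beta$ determined by the preceding coefficients. Hence the first $J$ coefficients of $\mathfrak R$ are analytic, $r_N(0)\ne0$, and these coefficients are determined by their values at zero.

**Lemma 2.** *If $K$ is a formal power series in finitely many $u_{n0}$ and $\mathcal LK=0$, then $\mathcal T(K_*)-\Phi K_*\Phi^{-1}=O(\mathcal S^0)$.*

**Proof.** The substitution $du_{n0}\mapsto\mathcal S^n$, $du_{n1}\mapsto\mathcal S^n\Phi$ respects the differentiated equation. Apply it to $d(\mathcal LK)=0$. We find that $(\mathcal S-M_{01})(\mathcal T(K_*)\Phi-\Phi K_*)$ is the image of $\mathcal T(K)\,dM_{01}+\mathcal S(K)\,dM_{10}+K\,dM_{00}$, which has order at most one. $\square$

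Thus a symmetry of order $d$ gives the first $d$ conditions of order $d$.

## 3 Wave interactions and symmetries

### 3.1 Amplitudes and resonances

Let $[k]=\{1,\dots,k\}$ and $w_i=w(\xi_i)$, and let $\varepsilon_1,\dots,\varepsilon_k$ be commuting variables with $\varepsilon_i^2=0$. For $I\subset[k]$ denote the corresponding products by $\varepsilon_I,\xi_I,w_I$. Put $D_I=D(\xi_I,w_I)$ and $e_I=(1,\xi_I,w_I)$. For $|I|\ge2$ the function $D_I$ is not identically zero, as is seen by setting one variable equal to $p$.

The equation therefore has the solution
$$u=\sum_{\emptyset\ne I\subset[k]}c_I\,\varepsilon_I\,\xi_I^{\,n}w_I^{\,m}, \tag{6}$$
where $c_{\{i\}}=1$ and
$$D_Ic_I=A_I:=\sum M^{(r)}(e_{I_1},\dots,e_{I_r})\,c_{I_1}\cdots c_{I_r}. \tag{7}$$
The sum is over the partitions of $I$ into $r\ge2$ blocks, and $M^{(r)}$ is the $r$th derivative of $M$ at zero. The *amplitude* $A_k=A_{[k]}$ is a symmetric rational function of $\xi_1,\dots,\xi_k$.

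Iterating (7) writes $A_k$ as a sum over rooted trees. Each tree has a factor $1/D_I$ for every node $I$ other than the root and the leaves. The trees containing a given node $I$ add up to $c_I$ times the amplitude in which the waves of $I$ are replaced by the single wave $(\xi_I,w_I)$.

Put $z=\xi_1\cdots\xi_k$ and $f(\xi)=\prod_i(\xi_i-\xi)$. Then
$$f(q)D_{[k]}=\kappa G,\qquad G=\kappa^{k-1}(z-q)f(p)-(z-p)f(q).$$
The *resonance variety* $V_k$ is the hypersurface $G=0$. We regard symmetric functions as functions of the coefficients of $f$, and use the same name $V_k$ for the quotient by permutations. We now show that $G$ is irreducible in these coefficients.

For $k=2$, $G$ is linear in $\xi_1+\xi_2$ with coefficient $\ell(z)=(q-\kappa p)(z-pq/\zeta)$, and
$$\ell(z)f(q)+qG=\kappa(q-p)(z-pq)(z-q).$$
Since $\zeta\ne1,p$, the polynomial $\ell$ does not divide $G$. So $G$ is irreducible and $z$ is a coordinate on $V_2$. As $f(q)A_2$ has degree at most two in the coefficients of $f$,
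$$A_2|_{V_2}=a(z)=\frac{\tilde a(z)}{(z-q)(z-pq)\,\ell(z)},\qquad \deg\tilde a\le4. \tag{8}$$
By the *zeros of $a$* we mean those of $\tilde a$, with multiplicity $4-\deg\tilde a$ at infinity. If $a\ne0$, there are exactly four. By (3), the four points $\infty,q,pq,pq/\zeta$ are permuted when the directions are interchanged, so this notion does not depend on the direction.

For $k\ge3$, complete $z=f(0)$, $f(p)$, $f(q)$ to a system of affine coordinates by $b\in\mathbb C^{k-3}$. Then $G$ is clearly irreducible, and $V_k$ is an affine space with coordinates $(z,y,b)$, where
$$f(q)=y(z-q),\qquad f(p)=\kappa^{1-k}y(z-p).$$
By a *line* we mean a curve $y=\mathrm{const}$, $b=b^0+zb^1$. Along it $f=f^0+zf^1$ is affine in $z$. The *interior* of $V_k$ is the set where no $\xi_i$ equals $0$, $p$ or $q$. Equivalently, $y\ne0$ and $z\ne0,p,q$.

### 3.2 Integrability conditions as zeros of amplitudes

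Write $\eta=\xi_k$ and $X=\xi_1\cdots\xi_{k-1}$. Let $H\subset(\mathbb C\setminus\{0,p,q\})^{k-1}$ be defined by $w_1\cdots w_{k-1}=1$. Call a point of $H$ *good* if

- $D_I\neq0$ for all $I\subset[k-1]$ with $|I|\ge2$, and
- $w_I\ne1$ for all nonempty proper subsets $I$ of $[k-1]$.

For $k=2$, $H$ is the single good point $\zeta$.

**Lemma 3.**

*(a) Let $\eta\to\infty$ (respectively $\eta\to0$) while the other variables tend to a good point. Then $c_I=O(1)$ for all proper $I\subset[k]$, and $A_k=O(\eta)$ (respectively $O(1)$).*

*(b) For $k\ge3$, a generic point of $H$ is good. The function $X$ is nonconstant on $H$, except when $k=3$ and $\kappa^2p=q$; in that case $X=pq$.*

*(c) For $k\geq3$, as $z\to\infty$ or $z\to0$ along a generic line, one root of $f$ does the same and the others tend to a generic point of $H$. The same holds at $z=q$ and $z=p$ with the directions interchanged.*

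**Proof.** (a) Let $I=I'\cup\{k\}$ be proper, with $I'\ne\emptyset$. In $D_I=(\xi_I-q)(w_I-w(\xi_I))$ the second factor tends to $w(\infty)(w_{I'}-1)$, respectively $w(0)(w_{I'}-1)$, which is nonzero. Each term of (7) has exactly one block containing $k$. The estimates follow by induction on $|I|$.

(b) On $H$ any $k-2$ variables are independent and determine the remaining one. This deals with all the requirements except $D_{[k-1]}=(1-\kappa)(X-\zeta)\neq0$.

Let $\xi_1\to p$ with $\xi_3,\dots,\xi_{k-1}$ fixed. Then $\xi_2\to q$ and $X\to pq\,\xi_3\cdots\xi_{k-1}$. So $X$ can be constant only if $k=3$ and $X=pq$, which by (3) means $\kappa^2p=q$. In that case $X=\zeta^2\ne\zeta$.

(c) The polynomial $f^1$ is a generic polynomial of degree $k-1$ with $f^1(0)=1$ and $\kappa^{k-1}f^1(p)=f^1(q)$. Its roots therefore form a generic point of $H$. At $z=0,p,q$ the line passes through a generic point of the corresponding slice of $V_k$. There one root equals $z$, and the others satisfy $w_1\cdots w_{k-1}=1$ if $z=0$, or $X=1$ if $z=p,q$. $\square$

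It follows that no $D_I$ with $I$ proper and $|I|\geq2$ vanishes identically on a component of $V_k$. So $A_k$ restricts to a rational function on $V_k$. On a generic line it is finite at $z=0,p$ and has at most simple poles at $z=\infty,q$.

**Proposition 1.** *Let $\mathfrak R$ satisfy (4), and let $\rho(\mathcal S)$ be the value at zero of its first $J$ terms. Consider an algebraic arc in $V_k$ on which $\eta\to\infty$ and the other variables tend to a good point. Along this arc,*
$$(\rho(z)-\rho(\eta))\,A_k=O(\eta^{N+1-J}). \tag{9}$$
*In particular, $A_k=O(\eta^{1-J})$ if the limit of $X^N$ is not $1$.*

**Proof.** Truncate $\mathfrak R$ to its first $J$ terms. Evaluate all coefficients of operators on the solution (6) with $k-1$ waves. The operators then act on expressions
$$Z=\sum_{I\subset[k-1]}Z_I\,\varepsilon_I\,(\xi_I\eta)^n(w_Iw(\eta))^m,$$
where the $Z_I$ are formal Laurent series in the parameter of the arc. The action is triangular with respect to inclusion of the sets $I$, and the diagonal entries are given by the value of the operator at zero. An operator of order $r$ in $\mathcal S$ has entries $O(\eta^r)$, so formal series in $\mathcal S^{-1}$ act as well.

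Define $v$ by $v_I=c_{I\cup\{k\}}$ for $I\ne[k-1]$ and $v_{[k-1]}=0$. By Lemma 3, $v=O(1)$. Put $\theta=\varepsilon_{[k-1]}z^nw(z)^m$. Relation (7) gives $\mathcal Lv=-A_k\theta$, that is, $(\mathcal T-\Phi)v=-A_k\theta/(z-q)$.

Now let $Z=(\mathfrak R-\rho(\eta))v$. From
$$(\mathcal T-\Phi)\mathfrak R=\mathcal T(\mathfrak R)(\mathcal T-\Phi)+\big(\mathcal T(\mathfrak R)\Phi-\Phi\mathfrak R\big)$$
we obtain
$$(\mathcal T-\Phi)Z=-\frac{(\rho(z)-\rho(\eta))A_k}{z-q}\,\theta+O(\eta^{N-J}).$$

We have $Z_\emptyset=0$. For nonempty proper $I\subset[k-1]$, the diagonal entry $w_Iw(\eta)-w(\xi_I\eta)$ of $\mathcal T-\Phi$ has a nonzero limit. Hence $Z_I=O(\eta^{N-J})$ by induction. For $I=[k-1]$ the diagonal entry vanishes on $V_k$, and this component of the relation is (9). $\square$

### 3.3 Construction of symmetries

For a Laurent polynomial $\omega$ put $\Delta_\omega=\sum_{i=1}^k\omega(\xi_i)-\omega(z)$.

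**Proposition 2.**

*(a) If $\Delta_\omega A_j=0$ on $V_j$ for $2\le j<k$, then $\Delta_\omega A_k$ is regular in the interior of $V_k$.*

*(b) If $\Delta_\omega A_k=0$ on $V_k$ for all $k\geq2$, there is a symmetry $K\in\mathcal A_{\mathbf s}$ with linear part $\omega(\mathcal S)u$. If the exponents of $\omega$ lie in $[-d,d]$, then $K$ depends only on $u_{-d,0},\dots,u_{d0}$.*

**Proof.** Define the *symbol* of a homogeneous polynomial of degree $k$ in the dynamical variables as the coefficient of $\varepsilon_{[k]}$ in its value on (6) at $n=m=0$. It is obtained by replacing $u_{n0}$ and $u_{0m}$ by $\xi_i^n$ and $w_i^m$ and summing over permutations. The symbol determines the polynomial. Every symmetric Laurent polynomial in the $\xi_i$ is the symbol of a polynomial in the $u_{n0}$.

Suppose that we have a polynomial $K(u_{-d,0},\dots,u_{d0})$ with linear part $\omega(\mathcal S)u$ such that $\mathcal LK$ has no terms of degree below $k$. For $k=2$ the linear part itself will do. Let $E$ be the symbol of the terms of degree $k$ in $\mathcal LK$.

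Applying the derivation $\varepsilon_i\mapsto\omega(\xi_i)\varepsilon_i$ to (6) gives a solution $\dot u$ of $\mathcal L\dot u=0$. By triangularity, the difference $K(u)-\dot u$ has only an $\varepsilon_{[k]}$ component, and this component equals $E/D_{[k]}$. Computed directly, it equals $-\Delta_\omega c_{[k]}$ plus terms involving only the $c_I$ with $I$ proper. Hence
$$E=-\Delta_\omega A_k\quad\text{on }V_k.$$
Since $E$ is a polynomial in $\xi_i^{\pm1}$ and $w_i$, it is regular in the interior.

If $E=0$ on $V_k$, the symmetric Laurent polynomial $f(q)E$ is divisible by the irreducible polynomial $G$. So $-E/D_{[k]}$ is a symmetric Laurent polynomial, and adding the term with this symbol to $K$ removes the error of degree $k$.

It remains to check the range of this term. The function $\mathcal LK$ involves only $u_{-d,0},\dots,u_{d+1,0}$ and $u_{01}$. So the exponents of $\xi_1$ in $f(q)E$ lie in $[-d,d+2]$. The extreme exponents of $\xi_1$ in $G$ are $0$ and $2$, so those of the quotient lie in $[-d,d]$. Induction now proves (a), and gives a formal symmetry $K$ in (b).

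We prove convergence. By Lemmas 1 and 2, the derivatives $\partial K/\partial u_{j0}$ with $j>0$ are analytic. The reflection $n\mapsto-n$ preserves regularity and gives the same for $j<0$. Hence $K$ is an analytic germ plus a formal series $\varphi(u_{00})$, and the series
$$\varphi(M)-M_{10}\varphi(u_{10})-M_{01}\varphi(u_{01})-M_{00}\varphi(u_{00})$$
converges. Apply $M_{01}\partial_{u_{10}}-M_{10}\partial_{u_{01}}$, which annihilates $\varphi(M)$, and set $u_{00}=u_{01}=0$. The result is a first order linear differential equation for $\varphi(u_{10})$ with analytic coefficients. Its leading coefficient $-M_{10}M_{01}$ is nonzero at the origin, so $\varphi$ converges. $\square$

## 4 Sufficiency of the integrability conditions

We show that each of statements 1, 2 and 3 of Theorem 1 forces the amplitudes to vanish. The only possible exceptions are $A_2$ and $A_3$ in the symmetric case.

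### 4.1 The nonsymmetric case

**Lemma 4.** *Let $\kappa^2p\ne q$. Suppose that $A_3=O(\eta^{1-J})$ along the arcs of Proposition 1 which end at generic points of $H$. Then $a=0$, or at least $J$ of the zeros of $a$ lie in $\{\infty,\zeta\}$.*

**Proof.** Use the coordinates $s=\xi_1\xi_2$ and $\tau=1/\eta$ on $V_3$ near $(s,\tau)=(\zeta,0)$. On $V_3$,
$$W:=w_1w_2=\frac{w(s\eta)}{w(\eta)}=1+(q-p)(s^{-1}-1)\tau+O(\tau^2).$$
The values of $s$ and $W$ determine $\xi_1+\xi_2$ analytically, and
$$(\xi_1-q)(\xi_2-q)=\frac{\kappa^2(p-q)(s-pq)}{\kappa^2p-Wq}.$$
Hence $(1+|w_1|)(1+|w_2|)=O(1/(s-pq))$.

At the base point neither $\xi_i$ equals $\zeta$. Otherwise the other one would be $1$, and we would have $w(1)=1$. So $w_1,w_2$ stay away from $1$, and $c_{13},c_{23}$ are bounded. It follows from (7) that
$$A_3=\frac{A_{12}\,M^{(2)}(e_{12},e_3)}{D(s,W)}+O\Big(\frac{\eta}{s-pq}\Big).$$

Thus the rational function $Y=\tau(s-pq)D(s,W)A_3$ is bounded, and hence holomorphic, near $(\zeta,0)$. By hypothesis it is divisible by $\tau^J$. Restrict it to the curve $D(s,W)=0$. On this curve $s-\zeta$ has a simple zero at $\tau=0$, and
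$$Y=(s-pq)a(s)\cdot\tau a(z).$$
Since $\zeta^2\ne pq$, we have $\ell(\zeta)\neq0$. By (8), the orders of the two factors are the multiplicities of $\zeta$ and $\infty$ as zeros of $a$. $\square$

**Proposition 3.** *If the constant solution is not symmetric, each of statements 1, 2 and 3 implies that $A_k=0$ on $V_k$ for all $k\ge2$.*

**Proof.** Assume statement 1 or 2. Interchanging the directions if necessary, we may suppose that $\kappa^2p\ne q$. Proposition 1 and Lemma 3(b) then give the hypothesis of Lemma 4.

Suppose that $a\ne0$. Under statement 2, Lemma 4 gives five zeros of $a$, which is impossible. Under statement 1 it gives three zeros in $\{\infty,\zeta\}$. We find three more from the $m$ direction.

- If $pq\ne1$, Lemma 4 in the $m$ direction gives three zeros in $\{q,1\}$.
- If $pq=1$, then $w(1)^2=\kappa^2p/q\ne1$ by (3). Proposition 1 in the $m$ direction, with $k=2$ and $N=2$, gives a triple zero at $q$.

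Six zeros are again impossible. So $a=0$.

Now use induction on $k\ge3$. For $\omega=1$ we have $\Delta_\omega=k-1$, so by Proposition 2(a) the amplitude $A_k$ has no poles in the interior. On a generic line, $(z-q)A_k$ is therefore a polynomial in $z$. It is $O(z^{-1})$ by Proposition 1, so it vanishes.

Next assume statement 3, with the operator in the $n$ direction. Let $\rho(\mathcal S)$ be its value at zero. Then (9) holds for every $J$, so $(\rho(z)-\rho(\eta))A_k=0$ near $z=\infty$ on a generic line. This gives $A_k=0$ whenever $X$ is nonconstant on $H$.

There remains the case $k=3$, $\kappa^2p=q$, in which $pq\ne1$. The equation $\rho(\eta)=\rho(z)$ has at most one formal solution $\eta=z/(pq)+O(1)$. Suppose that this solution is a root of $f$ on two different lines. Since $f$ is affine in $y$, it is also a root for $y=0$, where
$$f=(p-\xi)(q-\xi)\big(z/(pq)-\xi\big).$$
Hence $\eta=z/(pq)$ and $\xi_1\xi_2=pq$. By (3), $w_1w_2=1$, so $w(z)=w(\eta)$ and $pq=1$, a contradiction. Thus $A_3=0$ in this case too.

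Finally, Lemma 4 applies in at least one direction with arbitrary $J$, and gives $a=0$. $\square$

### 4.2 The symmetric case

Here $\kappa=q=1/p$, $q\ne\pm1$, $w(1/x)=1/w(x)$ and $\zeta=w(1)=-1$. Put
$$\lambda(x)=\frac{(x-1)(x-p)(x-q)}{x(x+1)},\qquad g(x)=\frac{xw'(x)}{w(x)}=\frac{(p-q)x}{(x-p)(x-q)}.$$
Then $\lambda(1/x)=-\lambda(x)$ and $g(1/x)=g(x)$.

With $t_0=1/z$ and $t_i=\xi_i$, the interior of $V_k$ is given by
$$\prod_{i=0}^kt_i=\prod_{i=0}^kw(t_i)=1. \tag{10}$$
Call $\{t,1/t\}$ a *pair*. Call a fibre $\lambda=\lambda_0\ne0,\infty$, counted with multiplicities, a *triple*. Both satisfy (10). For a triple this follows by evaluating $(x-1)(x-p)(x-q)-\lambda_0x(x+1)$ at $0$, $p$ and $q$. By irreducibility, a generic point of $V_2$ is a triple, and a generic point of $V_3$ consists of two pairs.

For $j\geq1$ let $P_j$ be the polynomial part of $\lambda^{2j}$ at infinity, and put
$$\omega_j(x)=P_j(x)-P_j(1/x).$$

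**Lemma 5.** *At an interior point of $V_k$, all the $\Delta_{\omega_j}$ vanish if and only if $t_0,\dots,t_k$ split into pairs and triples.*

**Proof.** Let $B(x)=\prod_i(x-t_i)/(x-1/t_i)$, and expand $\log B=\sum_{r\ge1}B_r\lambda^{-r}$ near infinity. Integration over a large circle gives
$$\Delta_{\omega_j}=\sum_i\omega_j(t_i)=\frac1{2\pi i}\oint\lambda^{2j}\,d\log B=-2jB_{2j}.$$
So all the $\Delta_{\omega_j}$ vanish exactly when $\log B$ is odd in $\lambda$. A pair contributes the factor $1$ to $B$, and a triple contributes $(\lambda-\lambda_0)/(\lambda+\lambda_0)$. This proves sufficiency.

Conversely, let $\log B$ be odd. For large $x$ choose a large $x'$ with $\lambda(x')=-\lambda(x)$. Then $B(x)B(x')=1$. Since $\prod t_i=1$, we also have $B(1/x')=1/B(x')$. Hence both $\lambda$ and $B$ take equal values at the distinct points $x$ and $1/x'$, so $\mathbb C(\lambda,B)\ne\mathbb C(x)$. As $\lambda$ has prime degree, $B\in\mathbb C(\lambda)$.

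Remove pairs from the $t_i$ as long as possible. What remains is the zero divisor of $B$, which is a union of triples, together with at most one $1$ and at most one $-1$. Relations (10) exclude both of these. $\square$

**Proposition 4.** *If the constant solution is symmetric, each of statements 1, 2 and 3 implies that $A_k=0$ on $V_k$ for all $k\ge4$.*

**Proof.** For $k\ge4$ the function $X$ is nonconstant on $H$. Under statement 3 the assertion therefore follows at once from Proposition 1. Under statement 1 or 2, Proposition 1 in the two directions gives, on a generic line,
$$A_k=O(z^{-2})\quad(z\to\infty),\qquad A_k=O((z-q)^2)\quad(z\to q). \tag{11}$$
We use induction on $k\ge4$.

*Step 1: the interior poles.* By Lemma 5, $\Delta_{\omega_j}=0$ on $V_2$ and $V_3$. By the induction hypothesis and Proposition 2(a), all the products $\Delta_{\omega_j}A_k$ are regular in the interior. So $A_k$ can have interior poles only where the $t_i$ split into $\mu$ pairs and $\nu$ triples, with $2\mu+3\nu=k+1$.

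Such a locus has dimension $\mu+\nu$, while $\dim V_k=k-1$. It is a divisor only in two cases:

- $k=4$, with one pair and one triple;
- $k=5$, with three pairs.

The poles on these divisors are at most simple. Indeed, at a generic point two of the $t_i$ have different values of $g$, and a further pair varies freely. The functions $1$, $g(t)$ and $t\omega_1'(t)$ are linearly independent. Hence the differentials of $\sum\log t_i$, $\sum\log w(t_i)$ and $\sum\omega_1(t_i)$ are independent there, and $\Delta_{\omega_1}$ has a simple zero on $V_k$.

*Step 2: counting on lines.* Put
$$F_1=\frac{f(z)}{z(z-p)(z-q)},\qquad F_2=\prod_{1\le i<j\le4}(1-\xi_i\xi_j).$$
The function $F_1$ is a polynomial on $V_k$. It vanishes where $t_0$ belongs to a pair, and has degree at most $k-3$ on a line. For $k=4$, the polynomial $F_2$ vanishes on the remaining divisors and has degree at most three on a line.

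Let $F=F_1F_2$ for $k=4$, $F=F_1$ for $k=5$, and $F=1$ for $k\ge6$. On a generic line, $(z-q)FA_k$ is a polynomial in $z$. By (11) it is divisible by $(z-q)^3$ and has degree less than $\deg F$.

For $k\ge5$ we have $\deg F\le2$, so $A_k=0$. For $k=4$ we have $\deg F\le4$, so the quotient by $(z-q)^3$ is constant on every generic line. It therefore depends only on $y$:
$$A_4=\frac{C(y)(z-q)^2}{F_1F_2}, \tag{12}$$
where $C$ is a rational function.

*Step 3: $C=0$.* We compute the residue of $A_4$ in two ways, at a generic point of the divisor
$$(\xi_1,\xi_2,\xi_3,\xi_4)=(x,x',\xi,1/\xi),\qquad (x,x')\in V_2,\quad z=xx'.$$
A local equation of this divisor is $\delta=\log(\xi_3\xi_4)=0$.

For fixed $s\neq0,p,q$, the function $D(s\xi,w(s)w(\xi))$ is not identically zero in $\xi$, since that would require $s=w(s)=1$. Also $D(1,1)\ne0$. So the only denominators in $A_4$ which vanish at our point are $D_{134}$, $D_{234}$ and $D_{12}$. No tree contains two of these nodes.

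Since $\log(w_3w_4)=g(\xi)\delta+O(\delta^2)$, we have, modulo $\delta^2$,
$$D_{134}=\kappa(x-p)(g(\xi)-g(x))\,\delta,\qquad D_{12}=-\kappa(z-p)(g(\xi)-g(z))\,\delta,$$
and similarly for $D_{234}$. The tree expansion gives $\delta A_4\to a(z)\Lambda(z)$, where
$$\Lambda(z)=\Theta(x)+\Theta(x')-\Theta(z),\qquad \Theta(s)=\frac{A_3(s,\xi,1/\xi)}{\kappa(s-p)(g(\xi)-g(s))}.$$
Put $\pi(s)=(s-\xi)(s-1/\xi)$. Comparison with (12) yields
$$a(z)\Lambda(z)=\frac{C(y)\,(z-p)(z-q)^3}{(z-1)(x-1)(x'-1)\,\pi(x)\pi(x')\pi(z)},\qquad y=\frac{(x-q)(x'-q)}{z-q}\,\pi(q). \tag{13}$$

Fix a generic $\xi$. The function $\Theta$ is finite at $\pm1$. By Lemma 3(a) in both directions, it is also finite at $0,\infty,p,q$.

The set $\{x,x',1/z\}$ is a fibre of $\lambda$, and the fibres $\{0,\infty,-1\}$ and $\{p,q,1\}$ are unramified. As $z$ tends to $\infty,0,q,p$, the point $(x,x')$ therefore tends, up to order, to $(\infty,-1)$, $(0,-1)$, $(q,1)$, $(p,1)$, respectively. Consequently
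$$\Lambda(\infty)=\Lambda(0)=\Theta(-1),\qquad \Lambda(q)=\Lambda(p)=\Theta(1). \tag{14}$$

Suppose that $C\ne0$. In each of the four limits, $y$ tends to a nonzero constant multiple of $\pi(q)$. As $\xi$ is generic, $C(y)$ has a finite nonzero limit. The right side of (13) then has exact order $z^{-2}$, $1$, $(z-q)^2$, $1$ at $z=\infty,0,q,p$, respectively.

Since $a$ is finite at $0$ and $p$, all the values in (14) are nonzero. Hence $a=O(z^{-2})$ at infinity and $a=O((z-q)^2)$ at $q$. By (8), $a$ has two triple zeros, so $a=0$. This contradicts (13). Thus $C=0$ and $A_4=0$. $\square$

### 4.3 Proof of the theorems

**Proof of Theorem 1.** Statement 4 implies statements 1, 2 and 3. Statement 5 implies statement 2 by Lemma 2. It remains to derive 4 and 5 from the conclusions of Propositions 3 and 4. These conclusions do not distinguish the directions, so it suffices to treat the $n$ direction.

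Proposition 2(b) gives symmetries $K^{(j)}$, $j\ge1$, with the following linear parts and orders $d_j$.

| Case | Linear part | $d_j$ | $\rho(x)$ |
|---|---|---|---|
| nonsymmetric | $x^j$ | $j$ | $x$ |
| symmetric, $a=0$ | $x^j-x^{-j}$ | $j$ | $x$ |
| symmetric, $a\ne0$ | $\omega_j(x)$ | $2j$ | $\lambda(x)^2$ |

In the second row $\Delta_\omega$ vanishes on $V_3$, because $V_3$ consists of pairs. In the third row we use Lemma 5. This proves statement 5.

In each row the $j$th linear part equals $\rho(x)^j+O(1)$ at infinity. By Lemma 2, the series
$$\mathfrak R_j=K^{(j+1)}_*\big(K^{(j)}_*\big)^{-1}$$
satisfies the first $d_j$ conditions. Its first $d_j$ coefficients agree at zero with those of $\rho(\mathcal S)$. By the uniqueness following from Lemma 1, every coefficient of $\mathfrak R_j$ is eventually independent of $j$.

The limit is a formal recursion operator. It has order two in the third row. In the other rows it has order one, and we take its square. This proves statement 4. $\square$

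**Proof of Theorem 2.** In the nonsymmetric case, Proposition 2(b) with $\omega=1$ gives a point symmetry $K=u_{00}+O(u_{00}^2)$. Choose a local coordinate in which $K=u_{00}$. Then $\mathcal LK=0$ is Euler's identity of degree one for $M$, so $M$ is linear.

For the second assertion, a point transformation $u\mapsto u+cu^2+\cdots$ changes $A_2$ by an arbitrary constant multiple of $D_{12}$. On the other hand, $a=0$ exactly when $f(q)A_2$ is a constant multiple of $G$. So the quadratic terms are removable if and only if $a=0$. In that case we have just constructed first order operators.

If $a\ne0$, the solution is symmetric and $\zeta=-1$. For an operator of odd order, Proposition 1 with $k=2$ would give $a=O(z^{1-J})$ for every $J$, which is impossible. The same argument applies in the $m$ direction. $\square$

## 5 Examples

### 5.1 Equations of Tzitzeica type

Equation (2) has the constant solutions $2u^3=-1$. At each of them $Q_{00}=Q_{11}=u^2$ and $Q_{10}=Q_{01}=2u^2$, so they are regular and symmetric. The three conditions verified in [3] therefore imply, by themselves, infinite hierarchies of symmetries.

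Here $w(x)=-(2x+1)/(x+2)$, and $A_2$ is a nonzero multiple of
$$2\xi_1\xi_2+\xi_1w_2+\xi_2w_1+2w_1w_2.$$
This expression equals $-1/2$ at the point $(0,-1)$ of $V_2$. Thus $a\neq0$, and all formal recursion operators of (2) have even order.

Adler's equation [4] is
$$u_{00}u_{11}(c^{-1}u_{10}u_{01}-u_{10}-u_{01})+u_{11}+u_{00}-c=0.$$
At a constant solution, $Q_{00}=Q_{11}=(c-u)/u$ and $Q_{10}=Q_{01}=u^2(u-c)/c$. Regularity fails only if $u=c$ or $u^3=\pm c$, and each of these forces $c^2=1$. So Theorem 1 applies for all $c\ne0,\pm1$.

### 5.2 Equations without a regular constant solution

The equations of [8] are
$$(u_{01}+1)(u_{00}-1)=\beta(u_{11}-1)(u_{10}+1),$$
with $\beta$ a root of unity. For $\beta\ne1$ their constant solutions are $u=\pm1$, and at each of them one of the $Q_{ij}$ vanishes. Their higher orders are thus consistent with Theorem 1.

The next example shows that the conjecture of [3] needs some hypothesis, even if all the conditions are imposed.

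**Proposition 5.** *The multi-linear equation*
$$(u_{11}-u_{01})(u_{10}-u_{00}+1)=u_{10}-u_{00}$$
*has formal recursion operators of every order in both directions. Its only symmetries in $\mathcal A_{\mathbf s}$ or $\mathcal A_{\mathbf t}$ are constants.*

**Proof.** Put $v_n=u_{n+1,0}-u_{n0}$, so that $\mathcal T(v_n)=v_n/(1+v_n)$. In the $m$ direction the analogue of $\Phi$ equals $1$, so $\mathcal T$ is a formal recursion operator. In the $n$ direction the operator $U=v_0^{-2}(\mathcal S-1)$ satisfies $\mathcal T(U)\Phi=U$, so $U^{-1}\mathcal SU$ is one. Their powers give all orders.

If $K$ is a symmetry, then $h=(\mathcal S-1)K$ satisfies $\mathcal T(h)=(1+v_0)^{-2}h$. Use the coordinates $u_{0m},v_n$. Since $\mathcal T$ shifts the $u_{0m}$, the germ $h$ cannot depend on them. Its lowest homogeneous part $h_0$ satisfies
$$\sum_nv_n^2\,\frac{\partial h_0}{\partial v_n}=2v_0h_0.$$
Comparing the highest powers of each $v_n$ gives $h_0=cv_0^2$. As $v_0^2$ is an exact solution, $h=cv_0^2$.

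If $K\in\mathcal A_{\mathbf s}$, sum $h$ over a period of a small nonconstant real periodic sequence. This gives $c=0$, so $K$ is constant.

If $K\in\mathcal A_{\mathbf t}$, note that $\mathcal S$ translates $u_{0m}$ by $v_0/(1+mv_0)$. These functions of $v_0$ are linearly independent, and the derivatives of $K$ are invariant under all these translations. Hence $K=\sum k_mu_{0m}+\mathrm{const}$. The identity $\sum k_mv_0/(1+mv_0)=cv_0^2$ then forces all $k_m=0$. $\square$

## 6 Conclusions

For equations with a regular constant solution, the second order conditions of [3] form a complete integrability test. Failure of (5) in either direction excludes formal recursion operators of every order. If (5) holds in both directions, all further conditions follow and infinite hierarchies of symmetries exist. Theorem 2 adds a test involving only first derivatives: an integrable equation which is not point linearizable must have $Q_{00}=Q_{11}$ and $Q_{10}=Q_{01}$ at every regular constant solution.

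The symmetries constructed here are analytic germs, and we do not claim that they are rational when $Q$ is a polynomial. The theorems also do not cover equations whose constant solutions are absent or all nonregular, such as the lattice potential KdV equation. Proposition 5 shows that sufficiency can fail for such equations. That example has the first integral $1/v_1-1/v_0$, and it remains open whether the absence of first integrals could replace regularity in the sufficiency statement.
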